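\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof that the spatial and back-in-time models\\
of the coalescent with recombination coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ancestry of a sample of recombining sequences can be simulated
backward in time or from left to right along the sequence. Chen, Ma and
Wang proved that the left-to-right algorithm $SC$ and the back-in-time
algorithm give the same distribution on ancestral recombination graphs
(ARGs). Their proof computes conditional distributions of the
back-in-time process given its restriction to an initial segment of the
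sequence. We give a short, self-contained proof that needs none of these
conditional distributions. A single lemma, comparing the transitions
available before and after a breakpoint is inserted, shows that every ARG
comes from exactly one run of $SC$, and that the density of this run
telescopes to the back-in-time density. The same computation shows that
$SC$ terminates.
\end{abstract}

\section{Introduction}

Because of recombination, different parts of a DNA sequence have
different ancestors. The history of a sample is therefore a graph, the
ancestral recombination graph (ARG). Much of statistical inference in
population genetics relies on simulating this graph, so it matters
whether different simulators draw from the same distribution.

The genealogy at one locus is Kingman's coalescent \cite{Kingman}. Hudson
\cite{Hudson83} added recombination, and Griffiths and Marjoram \cite{GM}
developed the theory of the resulting graph. These constructions run
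backward in time, as does the program $ms$ \cite{Hudson02}. Wiuf and Hein
\cite{WH} found a construction that moves along the sequence and attaches
new branches at each breakpoint. It led to the sequentially Markov
approximation of McVean and Cardin \cite{MC}, and it is also a
theoretical tool (cf.\ \cite{DPP}). The algorithm $SC$ of Wang et al.\
\cite{Wang} refines it so that every branch carries ancestral material.

Chen, Ma and Wang \cite[Theorem 8]{CMW} proved that $SC$ generates exactly
the back-in-time distribution. They start from the back-in-time process
and derive the conditional law of each random choice made by $SC$. This
involves a topological study of the ARG space, a result on projections of
jump processes whose proof is deferred to another paper, dyadic
approximation of the breakpoints, and further conditional calculations in
a supplement. We know of no other proof of their theorem.

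In this paper we argue in the opposite direction. The conditional laws in
$SC$ are given by its definition, so we multiply them and compare the
product with the back-in-time density. The main tool is the elementary
rule that the density of a finite path of a Markov jump process is
\begin{equation}\label{rule}
(\text{product of the rates of its jumps})\times
\exp\Bigl\{-\int(\text{total jump rate})\,dt\Bigr\},
\end{equation}
which is obtained by multiplying the densities of the waiting times.

This rule is the usual way to write the likelihood of an ARG; see Kuhner,
Yamato and Felsenstein \cite{KYF} and, for the sequentially Markov
approximation, Bisschop, Kelleher and Ralph \cite{BKR}. The model, the
coding of lineages by vectors and the update (\ref{update}) of the
ancestral material are taken from \cite{CMW}. The truncated rates
(\ref{qs}) and the identity (\ref{qlinear}) also occur there, in the study
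of the projected process. What we add is Lemma~\ref{local} and the
induction based on it. No result of \cite{CMW} is assumed.

The paper is arranged as follows. Section~\ref{prep} describes the
back-in-time model and its density. Section~\ref{main} describes $SC$ and
states the results, the main one being Theorem~\ref{coincide}.
Section~\ref{proofs} contains the proofs.

\section{Preparation: The back-in-time model and its density}\label{prep}

\subsection{State space}

Fix a sample size $N\ge2$ and write $[N]=\{1,\dots,N\}$. The sequence is
the interval $[0,1)$.

\begin{definition}
A \emph{lineage} is a right continuous function $f$ from $[0,1)$ to the
subsets of $[N]$ which has finitely many discontinuities and is not
identically empty. A \emph{state} is a finite set $x$ of lineages such
that, for each locus $u$ and each $j\in[N]$, exactly one $f\in x$ has
$j\in f(u)$.
\end{definition}

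Thus $f(u)$ is the set of samples that inherit locus $u$ from $f$. The
initial state $\varpi$ consists of the constant functions
$\{1\},\dots,\{N\}$, and the final state $\Delta$ of the constant function
$[N]$. With $\inf\varnothing=1$, put
\[
b(f)=\begin{cases}
\inf\{u:f(u)\ne[N]\},&\text{if }f(0)=[N],\\
\inf\{u:f(u)\ne\varnothing\},&\text{otherwise},
\end{cases}
\qquad e(f)=\sup\{u:f(u)\neq\varnothing\}.
\]

\subsection{Markov jump process}

Let $\mu(du)=\frac{\rho}{2}p(u)\,du$, where $\rho>0$ is the recombination
rate and $p$ is a probability density on $(0,1)$. We write $\mu(a,c)$ for
the mass of the interval $(a,c)$. The \emph{back-in-time process} of
\cite[Section 2.2]{CMW} starts at $\varpi$ and has two kinds of moves.
\begin{itemize}
\item A \emph{merger} replaces two lineages $f,h$ by their pointwise union
$f\vee h$. Each pair merges at rate $1$.
\item A \emph{cut} of $f$ at $u\in(b(f),e(f))$ replaces $f$ by a left piece
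$f_L$ and a right piece $f_R$. These agree with $f$ on $[0,u)$ and on
$[u,1)$, respectively, and are empty elsewhere. The rate is $\mu(du)$.
\end{itemize}
For $0\le s\le1$, the total rate of mergers and of cuts at loci below $s$ is
\begin{equation}\label{qs}
q_s(x)=\binom{|x|}{2}+\sum_{f\in x}\mu\bigl(b(f)\wedge s,\ e(f)\wedge s\bigr).
\end{equation}
In particular, $q_1$ is the total jump rate, and $q_s(\Delta)=0$.

For $x\ne\Delta$ let $\ell(x)$ be the number of $f\in x$ with $e(f)=1$, and
put $\ell(\Delta)=0$. If all lineages of $x$ are constant on $[r,1)$, then
\begin{equation}\label{qlinear}
q_s(x)=q_r(x)+\ell(x)\,\mu(r,s),\qquad r\le s\le1.
\end{equation}
Indeed, if $x\neq\Delta$, each $f\in x$ has $b(f)\le r$, and either
$e(f)\le r$ or $e(f)=1$.

\subsection{ARG space $G$}

Call a cut of $f$ at $u$ \emph{proper} if $f(u-)$ and $f(u)$ are both
nonempty. Any other cut lies in the closure of a \emph{gap} of $f$, that
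is, a maximal interval $[a,c)$ on which $f$ is empty, with $0<a<c<1$. All
cuts in the closure of one gap give the same state. We count them as a
single move, a \emph{gap cut}, whose rate is $\mu(a,c)$. With this
convention, different moves from a state lead to different states.

\begin{definition}
An \emph{ARG} is a right continuous path $g=(g(t))_{t\ge0}$ which goes from
$\varpi$ to $\Delta$ in finitely many moves and whose proper cuts are at
distinct loci. These loci $S_1<\dots<S_i$ are its \emph{breakpoints}, and
$S_0=0$. The set of ARGs with $i$ breakpoints is $G_i$, and
$G=\bigcup_{i\ge0}G_i$.
\end{definition}

Only a proper cut can create a new point of discontinuity. Hence every
discontinuity of a lineage of $g(t)$, and in particular every endpoint of a
gap, is the locus of a proper cut made by time $t$.

The \emph{shape} of $g\in G_i$ is its sequence of states, with each lineage
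recorded as the vector $(f(S_0),\dots,f(S_i))$. Two ARGs have the same shape
exactly when they differ by increasing homeomorphisms of the time axis and
of the sequence. There are countably many shapes, and the ARGs of one shape
are parametrized by their jump times $0<t_1<\dots<t_n$ and breakpoints
$0<S_1<\dots<S_i<1$. We give $G$ the $\sigma$-field of these coordinates.
It makes every map $g\mapsto g(t)$ measurable, so it contains the
$\sigma$-field $\mathcal B(G)$ of \cite{CMW}, which these maps generate. Let
$\lambda$ be the measure on $G$ that equals
\[
dt_1\cdots dt_n\,\mu(dS_1)\cdots\mu(dS_i)
\]
on each shape.

Let $w(g)$ be the product of the rates of the gap cuts made by $g$, and define
\[
D_s(g)=w(g)\exp\Bigl\{-\int_0^\infty q_s(g(t))\,dt\Bigr\},
\qquad L(g)=\int_0^\infty\ell(g(t))\,dt .
\]
By (\ref{qlinear}),
\begin{equation}\label{slide}
D_s(g)=D_{S_i}(g)\,e^{-L(g)\mu(S_i,s)}
\qquad\text{for } g\in G_i,\ S_i\le s\le1 .
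\end{equation}

\begin{proposition}\label{backward}
The path of the back-in-time process lies in $G$ almost surely, and its
distribution is $P(dg)=D_1(g)\,\lambda(dg)$.
\end{proposition}

The proof is given in Section~\ref{pfbackward}.

\section{Main results: The spatially moving model}\label{main}

\subsection{SC algorithm}

Draw an ARG $g$ as a graph whose branches at height $t$ are the lineages of
$g(t)$. Its \emph{top} is the time at which it reaches $\Delta$, and one root
branch continues upward from there. The algorithm $SC$
\cite[Section 3.2]{CMW} builds graphs $X^0,X^1,\dots$, where the branches of
$X^i$ have labels in $\{0,\dots,i\}$. The \emph{local tree} of $X^i$
consists of the branches labeled $i$, up to the top of $X^i$. As in
\cite[(3.16)]{CMW}, it may thus extend above the most recent common ancestor
at $S_i$.

\medskip
\emph{Step} 1. Let $X^0$ be Kingman's coalescent tree, with all labels $0$.
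Put $i=0$ and $S_0=0$.

\emph{Step} 2. Let $L$ be the length of the local tree. With probability
$e^{-L\mu(S_i,1)}$, stop and output $X^i$. Otherwise choose
$S_{i+1}\in(S_i,1)$; the probability of continuing with $S_{i+1}\in ds$ is
$Le^{-L\mu(S_i,s)}\mu(ds)$.

\emph{Step} 3. Pick a point of the local tree according to normalized length.

\emph{Step} 4. From this point grow a new branch upward, with label $i+1$. It
joins each branch of $X^i$ at its current height at rate $1$. The branch it
joins becomes the current edge.

\emph{Step} 5. If the current edge has label $i$, go to Step 6. If it has
label $k<i$, climb it while running an exponential clock of rate
$\mu(S_{k+1},S_{i+1})$. If the clock rings below the upper node, go to Step 4
from the point reached. Otherwise repeat Step 5 on the branch above that
node, taking the larger label if there are two.

\emph{Step} 6. Add the new branches to $X^i$ to obtain $X^{i+1}$. Climb from
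every leaf into the root branch, taking the larger label at each fork, and
then give the label $i+1$ to all branches visited. Increase $i$ by one and
go to Step 2.

\subsection{Explanation of SC in terms of ancestral material}

Ancestral material is assigned to the branches as in
\cite[Section 3.2.2]{CMW}. The lineages of $X^0$ are constant functions.
Suppose that $X^i=g$ and $S_{i+1}=s$. Let the point of Step 3 lie at height
$T$, on a lineage whose value at $s$ is $\xi$. The material $\xi$ on $[s,1)$
travels along the route traced in Steps 4 and 5, and afterward keeps
climbing, taking the larger label at each fork. For $t\ge T$, let $z(t)$ be
the lineage of $g(t)$ on which the route lies. While the route is on a new
branch, put $z(t)=o$, the identically empty function.

For any $f$, let $f^-$ and $f^+$ agree with $f$ on $[0,s)$, and put
$f^-(u)=f(u)\setminus\xi$ and $f^+(u)=f(u)\cup\xi$ for $u\ge s$. For a state
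$x$ and $z\in x\cup\{o\}$, define
\[
x[z]=\{f^-:f\in x,\ f\ne z\}\cup\{z^+\}.
\]
In words, the material $\xi$ on $[s,1)$ is handed to $z$. Writing
$\eta=(s,T,\xi,z(\cdot))$, the new graph is $X^{i+1}=g*\eta$, where
\begin{equation}\label{update}
(g*\eta)(t)=\begin{cases}g(t),&t<T,\\ g(t)[z(t)],&t\ge T.\end{cases}
\end{equation}

The next definition describes the possible values of $\eta$ without using labels.

\begin{definition}\label{ext}
An \emph{extension} of $g\in G_i$ is a quadruple $\eta=(s,T,\xi,z(\cdot))$
with the following properties. The locus $s$ lies in $(S_i,1)$; the time
$T>0$ is below the top of $g$ and is not a jump time of $g$; and
$\xi=f(s)\neq\varnothing$ for some $f\in g(T)$. The \emph{route}
$z(t)\in g(t)\cup\{o\}$, $t\ge T$, is right continuous, starts at $o$, ends
on the root branch, and changes finitely often, by these rules.
\begin{itemize}
\item[(a)] When $g$ jumps, $z$ \emph{follows}: if $z$ takes part in the move,
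it becomes the merged lineage or the right piece, and otherwise it is
unchanged.
\item[(b)] At other times, $z$ may jump from $o$ to any $f\in g(t)$. We assign
this jump the rate $1$.
\item[(c)] At other times, $z$ may also jump from a lineage $f$ with $e(f)<s$
to $o$. We assign this jump the rate $\mu(e(f),s)$.
\end{itemize}
We write $\kappa(x,z)$ for the total rate of the jumps (b) and (c) available
to $z$ in the state $x$.
\end{definition}

\begin{proposition}\label{labels}
Almost surely, every graph $X^i$ built by $SC$ lies in $G_i$ and has
breakpoints $S_1,\dots,S_i$. Given $X^i=g$, the local tree consists of the
lineages below the top with $e(f)=1$, so its length is $L(g)$. If $SC$
continues, then $\eta$ is almost surely an extension of $g$, and given
$g,s,T,\xi$ its route is the Markov chain with the rules and rates
\textup{(a)--(c)}.
\end{proposition}

The proof is given in Section~\ref{pflabels}.

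\subsection{Distribution of the output of SC}

We first identify the distribution of each intermediate graph.

\begin{theorem}\label{stage}
For every $i\ge0$ and every measurable $A\subset G_i$,
\[
\Pr(SC\text{ builds }X^i,\text{ and }X^i\in A)=\int_A D_{S_i(g)}(g)\,\lambda(dg).
\]
\end{theorem}

Theorem~\ref{stage} is proved in Section~\ref{pfstage}. The theorem of Chen,
Ma and Wang is deduced from it in Section~\ref{pfcoincide}.

\begin{theorem}\label{coincide}
The algorithm $SC$ stops almost surely, and the distribution $\tilde P$ of its
output on $G$ satisfies $\tilde P=P$.
\end{theorem}

\section{Proofs and technical lemmas}\label{proofs}

\subsection{Proof of Proposition \ref{backward}}\label{pfbackward}

With $k\ge2$ lineages, cuts have total rate at most $k\rho/2$, so the next
move is a merger with probability at least $(k-1)/(k-1+\rho)$. This bound is
always at least $1/(1+\rho)$, and it is at least $2/3$ when
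$k\ge K:=\lceil2\rho\rceil+1$. By comparison with a random walk with negative
drift, the jump chain almost surely reaches $\{k\le K\}$ from any state. From
there it reaches $\Delta$ within $K$ moves with probability at least
$(1+\rho)^{-K}$. Hence it reaches $\Delta$ almost surely. Since $\mu$ has no
atoms, the proper cuts are almost surely at distinct loci, and so the path
lies in $G$.

Now apply (\ref{rule}) to the paths of a fixed shape. The $j$th jump
contributes $dt_j$ times its rate. This rate is $1$ for a merger, $\mu(dS_k)$
for the proper cut at $S_k$, and the corresponding factor of $w(g)$ for a gap
cut. The total rate is $q_1$, so the product is $D_1(g)\lambda(dg)$. \qed

\subsection{Proof of Proposition \ref{labels}}\label{pflabels}

We need two lemmas, which will also give Theorem~\ref{stage}. The first says
that, to the left of $s$, the moves of $x[z]$ are the moves of $x$ together
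with the jumps of the route.

\begin{lemma}\label{local}
Fix $s\in(0,1)$ and a nonempty $\xi\subset[N]$. Let $x$ be a state whose
discontinuities all lie below $s$, and let $z\in x\cup\{o\}$. Then $x[z]$ is a
state, and it determines the pair $(x,z)$. Its mergers and its cuts below $s$
are exactly the following.
\begin{itemize}
\item[\textup{(a)}] For each merger or cut below $s$ taking $x$ to $x'$, the
move $x[z]\to x'[z']$, where $z$ follows to $z'$. It is of the same kind as
$x\to x'$: a merger, a proper cut at the same locus, or a gap cut with the
same gap.
\item[\textup{(b)}] If $z=o$, the mergers $x[o]\to x[f]$, $f\in x$.
\item[\textup{(c)}] If $z\in x$ and $e(z)<s$, the gap cut $x[z]\to x[o]$, with
gap $[e(z),s)$.
\end{itemize}
Consequently,
\begin{equation}\label{rates}
q_s(x[z])=q_s(x)+\kappa(x,z).
\end{equation}
\end{lemma}

\begin{proof}
Handing $\xi$ to $z$ leaves each sample in exactly one lineage at each locus.
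Each $f\in x$ is nonempty somewhere on $[0,s)$, is determined by its
restriction to $[0,s)$, and is unchanged there. So $x[z]$ is a state, with
one lineage for each $f\in x$ and the extra lineage $o^+$ if $z=o$. The
restrictions to $[0,s)$ recover $x$. They also recover $z$, because $z^+$ is
the lineage containing $\xi$ at $s$.

For mergers, we have $f^-\vee h^-=(f\vee h)^-$ and $z^+\vee f^-=(z\vee f)^+$.
These give the mergers in (a) and (b).

For cuts, note first that $b(o^+)=s$, so $o^+$ has no cut below $s$. Let
$f\in x$, and let $f^\pm$ be the corresponding lineage of $x[z]$. Then
$b(f^\pm)\wedge s=b(f)\wedge s$, since this number depends only on the
restriction to $[0,s)$. If $e(f)=1$, then $e(f^\pm)\ge s$. If $e(f)<s$ and
$f\ne z$, then $f^-=f$. In these two cases $f$ and $f^\pm$ can be cut at the
same loci below $s$. In the remaining case, $f=z$ and $e(z)<s$, the lineage
$z^+$ can in addition be cut in its new gap $[e(z),s)$. The pieces are
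$z=z^-$ and $o^+$, which gives (c).

Finally, if a cut of $f$ at $u<s$ has pieces $f_L,f_R$, then the cut of
$f^\pm$ at $u$ has pieces $f_L=(f_L)^-$ and $(f_R)^\pm$. The two cuts are of
the same kind, because $f^\pm=f$ on $[0,s)$ and the gaps of $f$ end before
$s$. This gives the cuts in (a). Adding the rates yields (\ref{rates}).
\end{proof}

\begin{lemma}\label{bijection}
The map $(g,\eta)\mapsto g*\eta$, where $g\in G_i$ and $\eta$ is an extension
of $g$, is a bijection onto $G_{i+1}$. The breakpoints of $g*\eta$ are those
of $g$ together with $s$.
\end{lemma}

\begin{proof}
At time $T$ the path $g*\eta$ jumps from $x=g(T)$ to $x[o]$. This is the
proper cut at $s$ of the lineage $f$ with $f(s)=\xi$, which is allowed because
$x\ne\Delta$. By Lemma~\ref{local}, the later jumps are also moves, and the
other proper cuts are those of $g$. The path ends at $\Delta$, since the route
ends on the root branch. Thus $g*\eta\in G_{i+1}$.

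Conversely, let $g'\in G_{i+1}$. In any preimage, $s$ must be the last
breakpoint of $g'$, $T$ the time of the proper cut at $s$, and $\xi$ the value
at $s$ of the lineage being cut; moreover, $g=g'$ before $T$. Make these
choices. The state $x=g'(T-)$ is not $\Delta$, its discontinuities lie below
$s$, and $g'(T)=x[o]$. Every later move of $g'$ is a merger, a proper cut
below $s$, or a cut in a gap contained in $[0,s)$. Applying
Lemma~\ref{local} to these moves in turn, we get $g'(t)=g(t)[z(t)]$ for
$t\geq T$, with a unique pair $(g(t),z(t))$ that evolves by (a)--(c). The
proper cuts of $g$ are those of $g'$ other than the one at $s$. Since $g'$
ends with a single lineage, $g$ ends at $\Delta$ and $z$ ends on the root
branch. So $g\in G_i$ and $\eta$ is an extension of $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{labels}]
We show by induction that $X^i\in G_i$, with breakpoints $S_1,\dots,S_i$, and that
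\begin{equation}\label{label}
\text{each lineage $f$ of $X^i$ has label }\max\{k\le i:f(S_k)\ne\varnothing\}.
\end{equation}
This is clear for $i=0$. Assume it for $X^i=g$. Then label $i$ means $e(f)=1$,
and label $k<i$ means $e(f)=S_{k+1}$. This identifies the local tree. At a
fork the right piece has the larger label, since $e(f_L)<e(f_R)$. Hence
climbing is rule (a), Step 4 is rule (b), and the clock of Step 5 is rule (c).
Restarting the clock at a node has no effect, by lack of memory. Given $g$,
the rates are bounded, so the route jumps finitely often below the top of $g$.
Above the top it jumps at most once, from $o$ to the root branch at rate $1$.
Almost surely neither $T$ nor any jump of type (b) or (c) falls on a jump time
of $g$. So $\eta$ is an extension, and $X^{i+1}\in G_{i+1}$ by
Lemma~\ref{bijection}.

To check the new labels, follow the lineage of $X^{i+1}$ that contains a given
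sample at the locus $s=S_{i+1}$. It takes the right piece at every fork,
because no cut lies beyond $s$. Before relabeling, the right piece has the
larger label: at a new fork it is the new branch, and at an old fork it is the
old right piece. So Step 6 visits exactly the lineages with
$f(s)\ne\varnothing$, which include the new branches. All other branches keep
their labels and their values at $S_0,\dots,S_i$. This proves (\ref{label})
for $i+1$.
\end{proof}

\subsection{Proof of Theorem \ref{stage}}\label{pfstage}

On $G_0$ we have $w=1$, and $q_0(x)=\binom{|x|}2$. So $D_0$ is the density of
Kingman's coalescent, which is the case $i=0$.

Assume the theorem for $i$, and let $X^i=g$. By Proposition~\ref{labels},
Steps 2 and 3 produce $(s,T,\xi)$ with probability
\[
L(g)e^{-L(g)\mu(S_i,s)}\mu(ds)\cdot\frac{dT}{L(g)}
=e^{-L(g)\mu(S_i,s)}\,\mu(ds)\,dT .
\]
Let $\tau_1<\dots<\tau_m$ be the times of the jumps of the route of types (b)
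and (c). By (\ref{rule}), the route has probability
$W\,d\tau_1\cdots d\tau_m$, where
\[
W=\prod_{\tau_j\text{ of type (c)}}\mu\bigl(e(z(\tau_j-)),s\bigr)\cdot
\exp\Bigl\{-\int_T^\infty\kappa(g(t),z(t))\,dt\Bigr\}.
\]
By Lemma~\ref{local}, the gap cuts of $g*\eta$ are those of $g$, with the same
gaps, together with the jumps of type (c). By (\ref{rates}), the integral of
$q_s$ along $g*\eta$ exceeds that along $g$ by the integral in $W$. Therefore
$D_s(g)W=D_s(g*\eta)$. Using the induction hypothesis and (\ref{slide}), we
find that the pair $(g,\eta)$ has density
\begin{equation}\label{telescope}
D_{S_i}(g)\,e^{-L(g)\mu(S_i,s)}\,W=D_s(g)\,W=D_s(g*\eta)
\end{equation}
with respect to $\lambda(dg)\,\mu(ds)\,dT\,d\tau_1\cdots d\tau_m$ and counting
measure on the discrete choices.

The bijection of Lemma~\ref{bijection} carries this reference measure to
$\lambda$ on $G_{i+1}$. Indeed, it commutes with increasing homeomorphisms of
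the time axis and of the sequence. So fixing the shape of $g*\eta$ amounts to
fixing the shape of $g$, the set $\xi$, the successive values of the route,
and the order of $T,\tau_1,\dots,\tau_m$ among the jump times of $g$. Once
these are fixed, the map only rearranges coordinates: it inserts
$T,\tau_1,\dots,\tau_m$ among the jump times and appends $s$ to the
breakpoints. Since $s=S_{i+1}(g*\eta)$, formula (\ref{telescope}) is the
assertion for $i+1$. \qed

\subsection{Proof of Theorem \ref{coincide}}\label{pfcoincide}

Having built $X^i=g$, the algorithm stops with probability
$e^{-L(g)\mu(S_i,1)}$. By Theorem~\ref{stage}, (\ref{slide}) and
Proposition~\ref{backward}, for every measurable $A\subset G_i$,
\[
\Pr(SC\text{ stops with output in }A)
=\int_A D_{S_i}(g)\,e^{-L(g)\mu(S_i,1)}\lambda(dg)
=\int_A D_1\,d\lambda=P(A).
\]
Summing over $i$ extends this to every measurable $A\subset G$. The case $A=G$
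shows that $SC$ stops almost surely, and hence $\tilde P=P$. \qed

\begin{remark}
By Lemma~\ref{bijection}, the intermediate graphs and the extensions in a run
of $SC$ are functions of its output. By Theorem~\ref{coincide}, the same
functions of a back-in-time ARG have the conditional distributions prescribed
by Steps 1--5. Thus the conditional laws from which \cite{CMW} derive the
theorem are obtained here as a consequence of it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKR} Bisschop, G., Kelleher, J. and Ralph, P. (2026). Likelihoods for
a general class of ARGs under the SMC. \emph{Genetics} \textbf{232} iyaf103.

\bibitem{CMW} Chen, X., Ma, Z.-M. and Wang, Y. (2014). Markov jump processes in
modeling coalescent with recombination. \emph{Ann. Statist.} \textbf{42}
1361--1393. arXiv:1407.0215.

\bibitem{DPP} Depperschmidt, A., Pardoux, E. and Pfaffelhuber, P. (2015). A
mixing tree-valued process arising under neutral evolution with recombination.
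arXiv:1505.01165.

\bibitem{GM} Griffiths, R. C. and Marjoram, P. (1997). An ancestral
recombination graph. In \emph{Progress in Population Genetics and Human
Evolution} (P. Donnelly and S. Tavar\'e, eds.) 257--270. Springer, New York.

\bibitem{Hudson83} Hudson, R. R. (1983). Properties of a neutral allele model
with intragenic recombination. \emph{Theor. Popul. Biol.} \textbf{23} 183--201.

\bibitem{Hudson02} Hudson, R. R. (2002). Generating samples under a
Wright--Fisher neutral model of genetic variation. \emph{Bioinformatics}
\textbf{18} 337--338.

\bibitem{Kingman} Kingman, J. F. C. (1982). The coalescent. \emph{Stochastic
Process. Appl.} \textbf{13} 235--248.

\bibitem{KYF} Kuhner, M. K., Yamato, J. and Felsenstein, J. (2000). Maximum
likelihood estimation of recombination rates from population data.
\emph{Genetics} \textbf{156} 1393--1401.

\bibitem{MC} McVean, G. A. T. and Cardin, N. J. (2005). Approximating the
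coalescent with recombination. \emph{Phil. Trans. R. Soc. B} \textbf{360}
1387--1393.

\bibitem{Wang} Wang, Y., Zhou, Y., Li, L., Chen, X., Liu, Y., Ma, Z.-M. and
Xu, S. (2014). A new method for modeling coalescent processes with
recombination. \emph{BMC Bioinformatics} \textbf{15} 273.

\bibitem{WH} Wiuf, C. and Hein, J. (1999). Recombination as a point process
along sequences. \emph{Theor. Popul. Biol.} \textbf{55} 248--259.

\end{thebibliography}
\end{document}
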